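\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\newtheorem{idl}[theorem]{Ideal Definability Lemma}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\Nops}{(\NN,+,\times)}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\PT}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\Rec}{\mathit{Rec}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\ES}{\emptyset}
\newcommand{\ol}{\overline}
\newcommand{\sub}{\subseteq}
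\newcommand{\res}{{\upharpoonright}}
\newcommand{\AND}{\ \&\ }
\newcommand{\pf}{\noindent{\it Proof.}\ \ }
\newcommand{\eop}{\hfill$\diamondsuit$\par\medskip}

\title{Coding Arithmetic in the\\ Polynomial Time Degrees of NP Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Preface}

If $\PT\ne\NP$, the polynomial time degrees of $\NP$ sets form a dense partial order (Ladner \cite{Ladner}) which embeds every countable distributive lattice (Ambos-Spies \cite{AS85}). As for the degree structures of computability theory, a basic measure of how complicated this order is lies in the complexity of its first-order theory.

For the degrees of \emph{all} computable sets, Shinoda and Slaman \cite{SS} interpreted true arithmetic, $\Th\Nops$, in the Turing case. Ambos-Spies and Nies \cite{AN} proved undecidability in the many-one case. The sets built in those proofs are extremely hard to compute. Downey and Nies \cite{DN} obtained undecidability already for exponential time and smaller deterministic classes, and Nies \cite{N00} interpreted true arithmetic in initial intervals of the kind they use. Their coding takes place below a super sparse set in the sense of Ambos-Spies \cite{AS86}. Such a set is tally, and by Book \cite{Book} there is a tally set in $\NP-\PT$ only if $\mathrm{E}\ne\mathrm{NE}$. For $\NP$ they proved undecidability relative to an oracle. Nies \cite[Section 6.2]{Habil} asks whether
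\[
\PT\ne\NP\ \Rightarrow\ \Th(\NP,\le^p_T)\text{ is undecidable.}
\]

We answer this question affirmatively, and we determine the complexity of the theory. \emph{If $\PT\ne\NP$, then the theory of the $\NP$ degrees is computably isomorphic to true arithmetic}, for Turing, truth-table and many-one reducibility. The reason is a general one: \emph{true arithmetic can be interpreted in the theory of every nontrivial interval of the polynomial time degrees of computable sets}, by one fixed translation. For Turing reducibility the sets need not even be computable. For comparison, undecidability for all nontrivial intervals of the c.e.\ Turing degrees is due to Ambos-Spies, Hirschfeldt and Shore \cite{AHS}.

Below a super sparse set one knows the complemented degrees explicitly. Below an arbitrary set no such description is available. We work instead with the \emph{center} of an interval, the Boolean algebra of its direct product decompositions. The center is definable, but we have no effective list of its elements, so our constructions must tolerate degrees which only appear to be central. The principal technical result is that the arithmetical ideals of a suitable quotient of the center can nevertheless be defined, uniformly for each level of the arithmetical hierarchy.

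Several ideas come from earlier work. Ideal definability lemmas, and the coding by rows and columns, go back to Harrington and Nies \cite{HN}, \cite[Chapters 3 and 4]{Habil}. Separating ideals, and the shape of our defining formulas, are adapted from Nies' treatment of c.e.\ Boolean algebras \cite{N97}, \cite[Chapter 5]{Habil}. Shavrukov \cite{Sh} carried Nies' techniques over to lattices of sentences, and our compactness property resembles a theorem of Lindstr\"om \cite{Li} about partially conservative sentences. In complexity theory we use padding with growing exponents as in \cite{DN}, and the gap and delayed diagonalization techniques of \cite{Ladner} and Landweber, Lipton and Robertson \cite{LLR}. The proofs below depend only on textbook facts, for which see Soare \cite{Soare}.

\section{The objects of investigation}

\subsection{Structures from complexity theory}

We consider sets of binary strings. For $r\in\{m,tt,T\}$, let $\le^p_r$ be polynomial time many-one, truth-table or Turing reducibility. A many-one reduction $f$ may take the values {\sc true} and {\sc false}, and $f^{-1}(A)$ consists of the strings mapped into $A$ or to {\sc true}. The $r$-degrees of the computable sets form an upper semilattice (u.s.l.) $\Rec^p_r$. All theories of degree structures are in the language of partial orders.

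For a set $A$, let
\[
\DD_r(A)=\{\deg_r(X): X\le^p_m A\}.
\]
This is a u.s.l.\ with least element $0$ and greatest element $1=\deg_r(A)$. If $A$ is the satisfiability problem, it is the structure of $r$-degrees of $\NP$ sets.

For every set $A_0$, the class $\{X:X\le^p_rA_0\}$ has a many-one complete member $A$, which is computable if $A_0$ is. For $r=T$ take the time bounded acceptance problem relative to $A_0$. For $r=tt$ take the set of truth-table conditions, written as circuits, which $A_0$ satisfies. So each interval of $\Rec^p_r$ is an end segment $[b,1]$ of some $\DD_r(A)$ with $A$ computable.

\begin{maintheorem}\label{main}
There is a computable map $\varphi\mapsto\varphi^{\#}$ from sentences of arithmetic to sentences about partial orders such that
\[
\Nops\models\varphi\ \Leftrightarrow\ L\models\varphi^{\#}
\]
whenever $L$ has more than one element and is
\begin{enumerate}
\item[(i)] an end segment $[b,1]$ of $\DD_r(A)$, where $A$ is computable, or
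\item[(ii)] an interval $[b,a]$ of $\Rec^p_r$, or
\item[(iii)] an interval $[b,a]$ of the polynomial time Turing degrees of arbitrary sets.
\end{enumerate}
In cases (i) and (ii), $\Th(L)$ is computably isomorphic to true arithmetic.
\end{maintheorem}

The one-element order has a decidable theory. Hence (i) gives the following.

\begin{corollary}\label{NPcor}
For each $r\in\{m,tt,T\}$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\PT\ne\NP$.
\item[(b)] The theory of the $r$-degrees of $\NP$ sets is undecidable.
\item[(c)] That theory is computably isomorphic to true arithmetic.
\end{enumerate}
\end{corollary}

Complete sets are not needed for the lower bound. By (ii), we can translate $\varphi$ into ``$[0,a]\models\varphi^{\#}$ for all $a>0$'', and obtain:

\begin{corollary}
Let $\mathcal C\not\sub\PT$ be a class of computable sets which is closed downward under $\le^p_r$. Then true arithmetic can be interpreted in the theory of the $r$-degrees of sets in $\mathcal C$.
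\end{corollary}

This applies to each of $\NP\cap\mathrm{coNP}$, $\mathrm{BPP}$, $\mathrm{BQP}$, $\mathrm{PH}$ and $\mathrm{PSPACE}$, unless the class equals $\PT$.

\subsection{C.e.\ upper semilattices and their centers}

Let $L$ be a u.s.l.\ with least and greatest elements $0\ne1$. We call $(z,z')$ a \emph{central pair} if
\begin{equation}\label{central}
(p,q)\mapsto p\vee q\ \text{ is an order isomorphism from }[0,z]\times[0,z']\text{ onto }L.
\end{equation}
The members of central pairs are the \emph{central} elements. They form the \emph{center} $Z$ of $L$, which is definable without parameters. The following is classical (see Birkhoff \cite{Bi}). No distributivity of $L$ is assumed.

\begin{fact}\label{center}
Let $(z,z')$ be a central pair, and let $x,y\in L$.
\begin{enumerate}
\item[(i)] $z'$ is the unique complement of $z$; we denote it by $\ol z$. The infimum $x\wedge z$ exists, $x=(x\wedge z)\vee(x\wedge\ol z)$, and $(x\vee y)\wedge z=(x\wedge z)\vee(y\wedge z)$.
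\item[(ii)] $x\wedge z\le y\Leftrightarrow x\le y\vee\ol z$. In particular, $z\le y\Leftrightarrow y\vee\ol z=1$.
\item[(iii)] $Z$ is a Boolean algebra whose finite suprema and infima are those of $L$.
\item[(iv)] For $b<1$, $(z\vee b,\ol z\vee b)$ is a central pair in $[b,1]$.
\end{enumerate}
\end{fact}

\pf Write $L=L_0\times L_1$ with $z=(1,0)$ and $z'=(0,1)$. Then (i), (ii) and (iv) are read off from the coordinates. If $y=(y_0,y_1)$ is central as well, the isomorphism (\ref{central}) for $y$ is a product of two maps, so $y_i$ is central in $L_i$. Thus $L$ has a decomposition into four factors, possibly trivial, in which all coordinates of $y$ and $z$ are $0$ or $1$. So $Z$ is closed under supremum and infimum. It is distributive and complemented by (i). \eop

We say that $L$ is \emph{c.e.}\ if it comes with a listing $(x_e)_{e\in\NN}$ such that ``$x_e\le x_i$'' is c.e.\ and an index for $x_e\vee x_i$ can be computed from $e$ and $i$. In algorithms, elements are always given by indices. A subset of $L$ is $\Sigma^0_k$ if its set of indices is.

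Given $x$ and a central pair $(z,\ol z)$, we can find $x\wedge z$ by searching for $p\le z$ and $q\le\ol z$ with $p\vee q=x$. Being a central pair is a $\Pi^0_2$ property of indices. So $Z$ has a presentation which is computable in $\ES''$.

\begin{definition}\label{adequate}\rm
Let $L$ be a c.e.\ u.s.l.
\begin{enumerate}
\item[(i)] A \emph{tight bound} for an ideal $U$ of $L$ is an upper bound $c$ of $U$ such that
\[
\forall w\ [\,c\vee w=1\ \Rightarrow\ \exists y\in U\ \ y\vee w=1\,].
\]
$L$ is \emph{effectively compact} if each c.e.\ ideal has a tight bound.
\item[(ii)] $L$ is \emph{centrally dense} if from any $x,y$ one can compute a central pair $(t,\ol t)$ such that
\[
x\not\le y\ \Rightarrow\ x\wedge t\not\le y\AND x\wedge\ol t\not\le y.
\]
\end{enumerate}
A u.s.l.\ is \emph{adequate} if, relative to some one oracle, it is c.e., effectively compact and centrally dense.
\end{definition}

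For Boolean algebras, (ii) amounts to effective density in the sense of \cite{N97}. If $L$ is adequate and $b<1$, then $[b,1]$, listed as $(x_e\vee b)$, is adequate. Compactness is immediate, and density follows from Fact \ref{center}(iv).

In Sections \ref{sIDL}--\ref{sITA} we suppress the oracle. All arguments relativize, and the formulas we obtain depend neither on $L$ nor on the oracle.

\section{The ideal definability lemma}\label{sIDL}

For $c\in L$, let $I_c=Z\cap[0,c]$. This is an ideal of $Z$.

\begin{idl}\label{IDL}
For each $n\ge1$ there is a formula $\psi_n(z;\ol p)$ with the following property.
\begin{quote}
If $L$ is adequate and $b<1$, then there is $c$ with $b\le c<1$ such that each $\Sigma^0_{2n+1}$-ideal of $Z$ containing $I_c$ is defined in $L$ by $\psi_n$ with suitable parameters.
\end{quote}
\end{idl}

We first describe a $\Sigma^0_3$-ideal of $Z$ in terms of two c.e.\ ideals of $L$. Afterwards we replace these two ideals by tight bounds.

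\begin{definition}\rm
A c.e.\ ideal $U$ of a c.e.\ u.s.l.\ $L$ is \emph{separating} if, from $x\in L$ and $y\in U$, one can compute a central pair $(t,\ol t)$ such that
\begin{equation}\label{sep}
x\wedge t\in U\quad\text{and}\quad[\,x\notin U\Rightarrow x\wedge t\not\le y\,].
\end{equation}
\end{definition}

\begin{lemma}\label{exsep}
If $L$ is centrally dense and $b<1$, then $L$ has a separating ideal $U$ with $b\in U$ and $1\notin U$.
\end{lemma}

\pf Let $u_0=b$. For $n=\langle e,i\rangle$, let $(t_n,\ol t_n)$ be the central pair which central density provides for $x_e$ and $u_n$. Put
\[
u_{n+1}=u_n\vee(x_e\wedge t_n).
\]
If $x_e\le u_n$, then $u_{n+1}=u_n$. Otherwise $x_e\wedge\ol t_n\not\le u_n$, whereas $u_{n+1}\wedge\ol t_n\le u_n$, so $u_{n+1}\neq1$. By induction, no $u_n$ equals $1$.

Let $U$ be the ideal generated by the $u_n$. Given $x_e$ and $y\in U$, search for $n=\langle e,i\rangle$ with $y\le u_n$. Then $t_n$ satisfies (\ref{sep}). \eop

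\begin{mainlemma}\label{ML}
Let $U$ be a separating ideal of a c.e.\ u.s.l.\ $L$, and let $J\supseteq Z\cap U$ be a $\Sigma^0_3$-ideal of $Z$. Then there is a c.e.\ ideal $M$ of $L$ such that the following hold for each $z\in Z$.
\begin{enumerate}
\item[(a)] If $z\in J$, there are $w\in L$ and $y\in U$ such that $w\vee y=1$ and $v\wedge z\wedge w\in M$ for all $v\in Z\cap U$.
\item[(b)] If $z\notin J$, then for each $y\in U$ there is $v\in Z\cap U$ such that $v\le z$ and $v\not\le y\vee g$ for all $g\in M$.
\end{enumerate}
\end{mainlemma}

\pf {\it Outline.} We guess at $J$ on a tree. A node working for (b) selects a piece $v$ of $z$, and from then on weaker nodes may enumerate into $M$ only below $\ol v$. The difficulty is that finitely many nodes stronger than a given one may forever protect pieces which are not central. The supposed complements of those pieces need not have an infimum, and then no $w$ as in (a) is at hand. Therefore a node may act only after it has seen its pair decompose the restraint already in force. In this way all current restraints form a chain.

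\medskip
{\it The details.} The set of indices for central pairs with first component in $J$ is $\Sigma^0_3$, and hence is the projection of a $\Pi^0_2$ set. So there are a computable sequence of pairs $(a_k,a_k')$ and a $\Pi^0_2$ set $Q$ such that
\[
J=\{a_k:k\in Q\},\qquad\text{and}\qquad a'_k=\ol a_k\ \text{ for }k\in Q.
\]
Define $f\in2^\omega$ by $f(k)=0\Leftrightarrow k\in Q$. Take the usual computable approximation to $f$ as a true path, by strings $\delta_s$ of length $s$. Thus, for each $\alpha\prec f$, we have $\alpha\preceq\delta_s$ for infinitely many $s$, and $\delta_s$ is to the left of $\alpha$ for only finitely many $s$. We write $\beta<\alpha$ if $\beta$ is a proper initial segment of $\alpha$ or lies to the left of $\alpha$. This is a linear order.

Fix a computable sequence $y_0\le y_1\le\cdots$ generating $U$. Fix also a computable list $(b_j,b_j')$ in which each pair of indices occurs infinitely often. For a node $\alpha$ of length $j$, put
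\[
a_\alpha=\bigvee\{a_k:k<j\AND\alpha(k)=0\},\qquad c_\alpha=b'_j\vee a_\alpha.
\]

At any moment, finitely many nodes $\alpha$ hold a \emph{restraint} $w_\alpha\in L$. Let $w^-_\alpha$ be the restraint of the greatest node $\beta<\alpha$ which currently holds one, and let $w_\alpha^-=1$ if there is no such node. A \emph{solution} for $\alpha$ is a pair $(p,q)$ such that
\begin{gather}
p\le b_j,\qquad p\le a'_k\ \text{ whenever }k<j\text{ and }\alpha(k)=0,\qquad p\vee c_\alpha=1,\label{sol1}\\
q\le w^-_\alpha,\qquad q\le c_\alpha,\qquad w^-_\alpha\le q\vee p.\label{sol2}
\end{gather}
These are c.e.\ conditions on the indices involved.

\medskip
{\it Construction.} Stage $s$ has three steps.
\begin{enumerate}
\item Cancel the restraints of all nodes to the right of $\delta_s$.
\item Look for the shortest $\alpha\preceq\delta_s$ which holds no restraint and for which a solution $(p,q)$ is found within $s$ steps. If there is one, $\alpha$ \emph{acts}. Let $(t,\ol t)$ be the central pair given by (\ref{sep}) for $p$ and $y_s$, and define
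\[
v_\alpha=p\wedge t,\qquad w_\alpha=q\vee(w^-_\alpha\wedge\ol t).
\]
Cancel the restraints of all nodes $>\alpha$.
\item For each $\beta\preceq\delta_s$, enumerate into a set $G$ each $g$ with index at most $s$ for which it is verified within $s$ steps that
\[
g\le a_\beta,\qquad g\le w^-_\beta,\qquad\text{and }\ g\le y_n\text{ for some }n\le s.
\]
\end{enumerate}
The infima in Step 2 can be computed, because $(t,\ol t)$ is a central pair whether or not the guesses of $\alpha$ are right. Let $M$ be the ideal generated by $G$. It is c.e.

\medskip
{\it Claim 1. Whenever $\alpha$ holds a restraint and $\alpha<\beta$, we have $w^-_\beta\le w_\alpha$. Moreover, for each value $w$ of any $w_\beta^-$ there is $y\in U$ with $w\vee y=1$.}

\smallskip
If a node $<\alpha$ gains or loses a restraint, then any restraint of $\alpha$ is cancelled in the same step. So $w^-_\alpha$ does not change while $\alpha$ keeps its restraint. Since $w_\alpha\le w^-_\alpha$, the restraints in force decrease along $<$. This proves the first assertion.

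When $\alpha$ acts, $v_\alpha\in U$ by (\ref{sep}). Also $w^-_\alpha\wedge\ol t\le w_\alpha$, and by (\ref{sol2}),
\[
w^-_\alpha\wedge t\ \le\ (q\vee p)\wedge t\ \le\ q\vee v_\alpha.
\]
Hence $w^-_\alpha\le w_\alpha\vee v_\alpha$. The second assertion follows by induction on the stages.

\medskip
{\it Claim 2. If $\alpha\prec f$, then from some stage on no node $\le\alpha$ gains or loses a restraint.}

\smallskip
Consider the stages after the last one at which $\delta_s$ is to the left of $\alpha$. No node to the left of $\alpha$ acts any more, and only finitely many of them have a restraint to lose. A node $\beta\preceq\alpha$ can now lose its restraint only when a proper initial segment of $\beta$ acts. Between any two actions of $\beta$ there is such a loss. The claim follows by induction on $|\beta|$.

\medskip
{\it Verification of (a).} Let $z=a_k$ with $k\in Q$, and let $\beta=f\res(k+1)$. By Claim 2, $w^-_\beta$ has a final value $w$. By Claim 1, $w\vee y=1$ for some $y\in U$. If $v\in Z\cap U$, then $g=v\wedge z\wedge w$ exists, lies in $U$, and is below both $a_\beta$ and $w$. So $g$ enters $G$ at a sufficiently late stage $s$ with $\beta\preceq\delta_s$.

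\medskip
{\it Verification of (b).} Let $z\in Z-J$ and $y\in U$. Choose $j$ such that $y\le y_j$ and $(b_j,b'_j)=(z,\ol z)$, and let $\alpha=f\res j$. Then $a_\alpha\in J$, and $c_\alpha$ is central with complement $z\wedge\ol a_\alpha$. The conditions (\ref{sol1}) say precisely that $p=\ol c_\alpha$. For this $p$, the element $q=w^-_\alpha\wedge c_\alpha$ satisfies (\ref{sol2}). So there is a solution for the final value of $w^-_\alpha$. By Claim 2, $\alpha$ acts for a last time at some stage $s\ge j$, and keeps its restraint ever after.

Let $p,t$ and $v=v_\alpha$ be the elements used at that stage. Since $z\le p\vee a_\alpha$, the central element $p$ is not in $J$, and hence not in $U$. By (\ref{sep}),
\[
v\in Z\cap U,\qquad v\le z,\qquad v\not\le y_s.
\]
Furthermore $\ol v=c_\alpha\vee\ol t\ge a_\alpha\vee w_\alpha$.

We show that each $g\in G$ is below $y_s\vee\ol v$. If $g$ is enumerated by stage $s$, then $g\le y_s$. Suppose $g$ is enumerated through a node $\beta\preceq\delta_{s'}$ at a stage $s'>s$. As the restraint of $\alpha$ survives, $\delta_{s'}$ is not to the left of $\alpha$. So $\beta\preceq\alpha$ or $\alpha<\beta$. In the first case $g\le a_\beta\le a_\alpha\le\ol v$. In the second case $g\le w^-_\beta\le w_\alpha\le\ol v$, by Claim 1.

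Thus $y\vee g\le y_s\vee\ol v$ for all $g\in M$. But $v\not\le y_s\vee\ol v$ by Fact \ref{center}(ii). \eop

\noindent{\it Proof of Lemma \ref{IDL}.}\ \ Suppose $c$ is a tight bound for an ideal $U$ with $1\notin U$. Then
\begin{equation}\label{trace}
c<1\qquad\text{and}\qquad I_c=Z\cap U.
\end{equation}
For the first assertion, take $w=0$ in the definition of a tight bound. For the second, if $z\le c$ is central then $c\vee\ol z=1$. So $y\vee\ol z=1$ for some $y\in U$, which means that $z\le y$.

\medskip
{\it The case $n=1$.} Let $\psi_1(z;c,m)$ be the formula
\[
z\in Z\AND\exists w\,[\,w\vee c=1\AND\forall v\in I_c\ \ v\wedge z\wedge w\le m\,].
\]
Given $b$, take $U$ from Lemma \ref{exsep} and a tight bound $c$ for $U$. Given a $\Sigma^0_3$-ideal $J\supseteq I_c$, take $M$ from the Main Lemma and a tight bound $m$ for $M$. By (a) and (\ref{trace}), each $z\in J$ satisfies $\psi_1$.

Suppose that $z\in Z-J$ satisfies $\psi_1$ via $w$. Choose $y\in U$ with $w\vee y=1$, and then $v$ as in (b). Since $v\le z$, we have $v\wedge w\le m$, that is, $w\le m\vee\ol v$. Hence $m\vee\ol v\vee y=1$. As $m$ is tight, $g\vee\ol v\vee y=1$ for some $g\in M$. Then $v\le y\vee g$, contrary to (b).

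\medskip
{\it The inductive step.} Suppose that $d$, with $b\le d<1$, is as required for $\psi_n$. Take a separating ideal $U$ with $d\in U$ and $1\notin U$, and a tight bound $c$ for $U$. The Boolean algebra $\BB=Z/I_d$ has a presentation computable in $\ES''$, and it is its own center.

Relative to $\ES^{(2n)}$, the ideal $I_c/I_d$ is separating in $\BB$. Indeed, given $x\in Z$ and $y\in I_c$, apply (\ref{sep}) in $L$ to $x$ and $y\vee d$. Then $x\wedge t\in I_c$. If $x\notin I_c$, then $x\wedge t\not\le y\vee d$, so $x\wedge t$ is not below $y$ modulo $I_d$.

Let $J\supseteq I_c$ be a $\Sigma^0_{2n+3}$-ideal of $Z$. Apply the Main Lemma, relativized to $\ES^{(2n)}$, to $\BB$, $I_c/I_d$ and $J/I_d$. Let $M\supseteq I_d$ be the preimage in $Z$ of the resulting ideal. Then $M$ is $\Sigma^0_{2n+1}$, and for $z\in Z$,
\begin{equation}\label{step}
z\in J\ \Leftrightarrow\ \exists y\in I_c\ \forall v\in I_c\ \ v\wedge z\wedge\ol y\in M.
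\end{equation}
Here ``$\Rightarrow$'' follows from (a), because $w\vee y=1$ implies $\ol y\le w$ in $\BB$. The converse follows from (b). By the inductive hypothesis, $M$ is defined by $\psi_n$. Substituting $\psi_n$ for membership in $M$ in (\ref{step}), and adding the condition $z\in Z$, we obtain $\psi_{n+1}$. \eop

\section{Coding a copy of $\Nops$}\label{sCode}

Throughout this section $L$ is adequate and $c<1$.

\subsection{Closed sets}

If $z\not\le c$ is central, then central density splits $z$ into two central elements, neither of which is below $c$. So $Z/I_c$ is atomless. The back-and-forth method yields an isomorphism, computable in $\ES''$, between $Z/I_c$ and the algebra of clopen subsets of Cantor space $2^\omega$. We use it to let each $z\in Z$ name a clopen set. The ideals of $Z$ containing $I_c$ are then precisely the ideals
\[
J(F)=\{z:z\cap F=\ES\},\qquad F\sub2^\omega\text{ closed.}
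\]
Let $[\sigma]$ be the basic clopen set given by a string $\sigma$, and let $\cl(S)$ be the closure of $S$. For $k\ge3$, we say that $F$ has \emph{level} $k$ if $J(F)$ is $\Sigma^0_k$. Equivalently, $\{\sigma:[\sigma]\cap F=\ES\}$ is $\Sigma^0_k$.

Let $\FF_n$ be the class of closed sets $F$ such that $J(F)$ is defined by $\psi_n$ with some parameters. It is a first-order condition on $c$ and the parameters that $\psi_n$ defines an ideal of $Z$ containing $I_c$. So we can quantify over $\FF_n$ in $L$.

\begin{definition}\rm
The element $c<1$ is \emph{$n$-rich} if, for $1\le i\le n$, the class $\FF_i$ contains all closed sets of level $2i+1$.
\end{definition}

If $c$ is $n$-rich and $c\le c'<1$, then $c'$ is $n$-rich, since $I_c\sub I_{c'}$. By $n$ applications of Lemma \ref{IDL}, each $b<1$ is below an $n$-rich element.

The class $\FF_n$ may contain sets of level higher than $2n+1$. We only need some upper bound. Say that an object has \emph{bounded complexity} if it is computable in $\ES^{(k)}$ for a number $k$ which does not depend on $L$, $c$ or any parameters. The relation on indices defined in $L$ by a fixed formula has bounded complexity. So, for fixed $n$ and $n$-rich $c$, there is a listing $(F_e)$ of $\FF_n$ for which the relation ``$[\sigma]\cap F_e\ne\ES$'' has bounded complexity.

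\begin{fact}\label{express}
From formulas defining the ideals of finitely many closed sets, one obtains a formula defining $J(\cl(S))$ for any given Boolean combination $S$ of these sets. In particular, one can express that $S=\ES$.
\end{fact}

\pf The whole space has the ideal $I_c$. We have $J(F\cup F')=J(F)\cap J(F')$ and, by compactness, $J(F\cap F')=\{z\vee z':z\in J(F)\AND z'\in J(F')\}$. Moreover,
\[
z\in J(\cl(F-F'))\ \Leftrightarrow\ \forall z'\in J(F')\ \ z\wedge z'\in J(F).
\]
Now write $S$ as a finite union of differences of closed sets. \eop

\subsection{The scheme}

Our scheme has six closed sets $H,D,C_1,\dots,C_4$ as parameters. Put
\[
P_\nu=C_\nu-D\quad(1\le\nu\le4),\qquad P=P_1\cup\dots\cup P_4.
\]
Call $S\sub2^\omega$ \emph{negligible} if $\cl(S)\cap H=\ES$. The negligible sets are closed under subsets, finite unions and topological closure.

A set $X\in\FF_1$ is a \emph{numeral} if $X\cap P$ is not negligible and, for each $X'\in\FF_1$, one of the sets $X\cap P\cap X'$ and $(X\cap P)-X'$ is negligible. For numerals, define
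\begin{align*}
X\equiv X'\ &\Leftrightarrow\ (X\triangle X')\cap P\text{ is negligible,}\\
R(X_1,\dots,X_4)\ &\Leftrightarrow\ \Big(\bigcap_{\nu=1}^4\cl(X_\nu\cap P_\nu)\Big)-H\text{ is not negligible.}
\end{align*}
The relation $R$ is compatible with $\equiv$, since a negligible change in a set causes a negligible change in its closure. By the definition of numerals,
\begin{equation}\label{disj}
X\not\equiv X'\ \Rightarrow\ X\cap X'\cap P\text{ is negligible.}
\end{equation}

The coded structure $\MM$ consists of the numerals modulo $\equiv$, with the relation $R$. The intended meaning of $R$ is
\[
R_0=\{(k,l,k+l,k\cdot l):k,l\in\NN\}.
\]
The \emph{correctness condition} $\alpha_0$ states that
\begin{itemize}
\item $H\sub D$, so that $P\cap H=\ES$;
\item $R$ is the graph of a pair of binary operations $+,\times$ on $\MM$;
\item $(\MM,+,\times)$ satisfies the finitely many axioms of $\mathrm{PA}^-$, the theory of nonnegative parts of discretely ordered rings.
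\end{itemize}
By Fact \ref{express}, all of this is first-order in $L$ once the six sets are taken from a fixed class $\FF_n$.

\begin{lemma}\label{model}
There is a number $n_1$ such that, whenever $c$ is $n_1$-rich, some $H,D,C_1,\dots,C_4\in\FF_{n_1}$ satisfy $\alpha_0$ and code a copy of $\Nops$.
\end{lemma}

\pf Consider the points
\[
h=0^\omega,\qquad h_i=0^i10^\omega,\qquad d_{k,i,n}=0^i10^{\langle k,n\rangle}10^\omega.
\]
We call $[0^i1]$ the $i$-th \emph{row}. Let $H=\{h\}$ and $D=\{h\}\cup\{h_i:i\in\NN\}$. A set not containing $h$ is negligible iff it meets only finitely many rows. The $k$-th \emph{column} is
\[
A_k=D\cup\{d_{k,i,n}:i,n\in\NN\}.
\]
It is closed and has level $3$. So $A_k\in\FF_1$ as soon as $c$ is $1$-rich. We will choose $P$ so that no member of $\FF_1$ splits any $A_k\cap P$ into two non-negligible parts.

Let $(X_e)$ be a listing of $\FF_1$ of bounded complexity. The \emph{type} of a point $d$ is the sequence $\tp(d)\in2^\omega$ given by $\tp(d)(e)=1\Leftrightarrow d\in X_e$. A \emph{$j$-pattern} is a tuple $(\sigma_0,\dots,\sigma_{j-1})$ of strings of length $j$. Row $i$ \emph{supports} this pattern if
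\[
\forall k<j\ \ \exists^\infty n\ \ \sigma_k\prec\tp(d_{k,i,n}).
\]
A pattern is \emph{large} if infinitely many rows support it.

The $0$-pattern is large. A $j$-pattern is extended to a $(j+1)$-pattern by adding one bit to each string and appending a new string. A row which supports a pattern supports one of its finitely many extensions. So each large pattern has a large extension. Taking the least one at each step, we obtain $\tau_0,\tau_1,\ldots\in2^\omega$ such that $(\tau_0\res j,\dots,\tau_{j-1}\res j)$ is large for every $j$. Choose $i_1<i_2<\cdots$, each as small as possible, so that row $i_j$ supports this $j$-pattern.

Let $(k^j_1,\dots,k^j_4)_{j\ge1}$ be a computable list of $R_0$ in which each tuple occurs infinitely often, and $k^j_\nu<j$. For $k=k^j_\nu$, put
\[
P_{\nu,j}=\{d_{k,i_j,n}:n\in\NN\AND\tau_k\res j\prec\tp(d_{k,i_j,n})\}.
\]
This is an infinite subset of row $i_j$, and $h_{i_j}$ is its only accumulation point. Let $C_\nu=D\cup\bigcup_jP_{\nu,j}$. Then $C_\nu$ is closed and $P_\nu=\bigcup_jP_{\nu,j}$. The whole construction has bounded complexity. So we can fix $n_1\ge1$, independently of $L$ and $c$, such that the six sets have level $2n_1+1$.

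We determine the numerals. The sets $A_k\cap P$ are pairwise disjoint. None is negligible, since $k$ occurs in some tuple of $R_0$. If $j>e$ and $k=k^j_\nu$, then $P_{\nu,j}$ is contained in $X_e$ when $\tau_k(e)=1$, and is disjoint from $X_e$ otherwise. Hence
\[
X_e\cap P\quad\text{and}\quad\bigcup\{A_k\cap P:\tau_k(e)=1\}
\]
differ by a negligible set. It follows that each $A_k$ is a numeral, and that each numeral is equivalent to exactly one $A_k$.

Finally,
\[
\cl(A_k\cap P_\nu)-H=\bigcup\{P_{\nu,j}\cup\{h_{i_j}\}:k^j_\nu=k\}.
\]
So $\big(\bigcap_\nu\cl(A_{k_\nu}\cap P_\nu)\big)-H$ meets exactly those rows $i_j$ for which $(k^j_1,\dots,k^j_4)=(k_1,\dots,k_4)$. Therefore $R(A_{k_1},\dots,A_{k_4})$ holds iff $(k_1,\dots,k_4)\in R_0$. \eop

From now on the six parameters of the scheme range over $\FF_{n_1}$.

\section{Interpreting true arithmetic}\label{sITA}

Two tasks remain. We must recognize the standard models among the coded ones, and we must eliminate the parameter $c$.

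Each closed set $G$ \emph{represents} a subset of a coded structure $\MM$, namely
\[
\{X/_\equiv\ :\ X\text{ is a numeral and }X\cap P\cap G\text{ is not negligible}\}.
\]

\begin{lemma}\label{test}
There is $n_2\ge n_1$ such that, whenever $c$ is $n_2$-rich and $\MM$ is coded by parameters satisfying $\alpha_0$, the standard part of $\MM$ is represented by some $G\in\FF_{n_2}$.
\end{lemma}

\pf Let $(X_j)$ now be a listing of the numerals, of bounded complexity, in which each numeral occurs infinitely often. For each $j$, remove from $X_j\cap P$ all the $X_i$ with $i<j$ and $X_i\not\equiv X_j$. By (\ref{disj}), the remainder is not negligible, so it has points arbitrarily close to $H$. Since $D$ and the $X_i$ are closed, there are $\nu$ and a string $\sigma$ of length at least $j$ such that
\begin{itemize}
\item $[\sigma\res j]\cap H\ne\ES$ and $[\sigma]\cap X_j\cap C_\nu\ne\ES$;
\item $[\sigma]$ is disjoint from $D$, and from each $X_i$ with $i<j$ and $X_i\not\equiv X_j$.
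\end{itemize}
Take the least such pair, and let $g_j$ be the leftmost point of $[\sigma]\cap X_j\cap C_\nu$. Then $g_j\in X_j\cap P$. Put
\[
G=H\cup\{g_j:X_j\text{ represents a standard element of }\MM\}.
\]
The distance from $g_j$ to $H$ tends to $0$, so $G$ is closed.

An element of $\MM$ is standard iff a finite chain of successor steps leads to it from $0^\MM$. This condition on $j$ has bounded complexity, and so does the sequence $(g_j)$. Hence $G$ has level $2n_2+1$ for a fixed $n_2\ge n_1$.

If $X$ is a standard numeral, then $X\cap P\cap G$ contains $g_j$ for infinitely many $j$, and so is not negligible. If $X=X_i$ is nonstandard, then $X\cap P\cap G\sub\{g_j:j\le i\}$. This is a finite set disjoint from $H$, and hence is negligible. \eop

Let $\alpha_{st}$ be the conjunction of $\alpha_0$ with the statement:
\begin{quote}
if a subset of $\MM$ is represented by a member of $\FF_{n_2}$, contains $0^\MM$ and is closed under successor, then it is all of $\MM$.
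\end{quote}
For a sentence $\varphi$ of arithmetic, let the formula $\varphi^*(c)$ say that some parameters satisfying $\alpha_{st}$ code a model of $\varphi$. By Lemmas \ref{model} and \ref{test}, if $L$ is adequate and $c$ is $n_2$-rich, then
\begin{equation}\label{star}
\Nops\models\varphi\ \Leftrightarrow\ L\models\varphi^*(c).
\end{equation}

We have no first-order definition of richness, or of adequacy. The following observation makes such definitions unnecessary.

\begin{fact}\label{eventually}
Let $W$ be cofinal and closed upward in $L-\{1\}$. If a formula $\theta(c)$ has the same truth value for all $c\in W$, then this is the truth value of the sentence
\[
\exists b<1\ \forall c\ [\,b\le c<1\Rightarrow\theta(c)\,].
\]
\end{fact}

\pf If $\theta$ holds on $W$, any $b\in W$ is a witness. If $\theta$ fails on $W$, each $b<1$ is refuted by an element of $W$ above it. \eop

\begin{theorem}\label{abstract}
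There is a computable map $\varphi\mapsto\varphi^\#$ with the following property. Let $L$ be a u.s.l.\ with $0\ne1$ in which, for each $b<1$, there is $b'$ such that $b\le b'<1$ and $[b',1]$ is adequate. Then
\[
\Nops\models\varphi\ \Leftrightarrow\ L\models\varphi^\#.
\]
\end{theorem}

\pf Apply Fact \ref{eventually} to $\varphi^*(c)$ and the set of $n_2$-rich elements. By (\ref{star}), this yields a sentence $\varphi^\circ$ which, in every adequate u.s.l., holds iff $\varphi$ is true. Now apply the Fact in $L$, to the formula ``$[c,1]\models\varphi^\circ$'' and the set of $c<1$ such that $[c,1]$ is adequate. The resulting sentence is $\varphi^\#$. \eop

\section{Polynomial time degrees}

We verify the hypothesis of Theorem \ref{abstract}. Fix $r\in\{m,tt,T\}$ and a computable set $A\notin\PT$. Let $(f_e)$ be an effective list of the polynomial time many-one reductions, and put $X_e=f_e^{-1}(A)$. These sets are uniformly computable, so ``$X_e\le^p_rX_i$'' is $\Sigma^0_2$. An index for $X_e\oplus X_i$ can be computed from $e$ and $i$. Thus $\DD_r(A)$ is a c.e.\ u.s.l.\ relative to $\ES'$.

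\subsection{Effective compactness}

The first lemma is a folklore argument about self-reductions. It holds for arbitrary sets $A$ and $W$.

\begin{lemma}\label{short}
Suppose that $A\le^p_rW\oplus A$ by a reduction which, for almost all inputs $v$, queries $A$ only about strings of length at most $\sqrt{|v|}$. Then $A\le^p_rW$.
\end{lemma}

\pf Choose $k$ and $n_0\ge4$ such that, on inputs of length $\ell\ge n_0$, the reduction obeys the restriction and takes at most $\ell^k$ steps. Decide shorter inputs by a table, and answer the queries to $A$ by recursive calls.

On an input of length $\ell$, a call at depth $i$ concerns a string of length at most $\ell^{2^{-i}}$. So the depth is $O(\log\log\ell)$. At each depth there are at most $\ell^{k(1+1/2+1/4+\cdots)}=\ell^{2k}$ calls. Hence the total time is polynomial.

If $r=tt$, the tree of calls does not depend on any oracle answers. If $r=m$, it is a single path ending in a query to $W$ or in a truth value. So the new reduction is again of type $r$. \eop

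\begin{lemma}\label{compact}
Each $\Sigma^0_2$-ideal $U$ of $\DD_r(A)$ has a tight bound.
\end{lemma}

\pf The index set of $U$ is the range of a function $q\le_T\ES'$. By the Limit Lemma, $q(n)=\lim_sq(n,s)$ for a computable approximation. Slowing the approximation down, we may assume that a program for $f_{q(n,s)}$ is produced in time polynomial in $n+s$.

Define a polynomial time function $g$ as follows.
\begin{quote}
On input $0^n10^s1v$, simulate $f_{q(n,s)}(v)$ for $s$ steps. If this returns a truth value, or a string $v'$ with $(|v'|+2)^{n+1}\le s$, return the same. In all other cases, and on inputs of any other form, return {\sc false}.
\end{quote}
Let $C=g^{-1}(A)$, so that $\deg_r(C)\in\DD_r(A)$. Let $C_n$ be the set of strings in $C$ which begin with $0^n1$.

We claim that $C_n\equiv^p_mX_{q(n)}$ for each $n$. For a sufficiently large polynomial $p$, the map $v\mapsto0^n10^{p(|v|)}1v$ reduces $X_{q(n)}$ to $C_n$. Conversely, consider an input $0^n10^s1v$. If $s$ is so large that the approximation to $q(n)$ has settled, map the input to $v$ when $g$ passes on the result of the simulation, and to {\sc false} otherwise. For the finitely many remaining $s$, the function $g$ takes only finitely many values, and a table gives the answer. This proves the claim. In particular, $\deg_r(C)$ is an upper bound for $U$.

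Now suppose that $A\le^p_rC\oplus W$, in time $\ell^k$ for almost all input lengths $\ell$. Consider a query $0^n10^s1v$ to $C$. If $n<2k$, we replace it by a query to $X_{q(n)}$ or by a truth value, using the claim. If $n\ge2k$, we apply $g$. This gives a truth value, or a query $v'$ to $A$ with
\[
|v'|^{2k}\le s\le\ell^k.
\]
By Lemma \ref{short},
\[
A\le^p_rX_{q(0)}\oplus\dots\oplus X_{q(2k-1)}\oplus W.
\]
So the bound is tight. \eop

\subsection{Central density}

Fix an algorithm deciding $A$. Let $T(n)$ be the running time of a machine which, on input $0^n$, counts to $2^n$ and runs this algorithm on all strings of length less than $n$. Put $\ell_0=0$ and $\ell_{i+1}=T(\ell_i)$. The \emph{rank} of a string $v$ is the number $i$ such that $\ell_i\le|v|<\ell_{i+1}$. It is at most $|v|$, and it can be computed in polynomial time by clocked simulation.

Call $S\sub\NN$ \emph{easy} if $\{0^i:i\in S\}\in\PT$. For easy $S$, let $A[S]$ be the set of strings in $A$ whose rank is in $S$. Clearly $A[S]\le^p_mA$.

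\begin{lemma}\label{gap}
Let $S,S'$ be easy sets such that $|i-i'|\ge3$ for all $i\in S$ and $i'\in S'$. If $X\le^p_rW\oplus A[S]$ and $X\le^p_rW\oplus A[S']$, then $X\le^p_rW$.
\end{lemma}

\pf Let $v$ be an input of rank $i$. One of $S,S'$ is disjoint from $\{i-1,i,i+1\}$. Find out which, say $S$, and run the corresponding reduction. Since $\ell_{i+2}\ge2^{\ell_{i+1}}$, for almost all $v$ no query to $A[S]$ has rank above $i+1$. Queries of rank $i-1$, $i$ or $i+1$ have a negative answer. A query of smaller rank has length less than $\ell_{i-1}$, so its membership in $A$ can be decided in $\ell_i\le|v|$ steps. Only the queries to $W$ remain. \eop

\begin{lemma}\label{dense}
For each $b<1$ in $\DD_r(A)$, there is $b'$ such that $b\le b'<1$ and $[b',1]$ is centrally dense relative to $\ES'$.
\end{lemma}

\pf Let $B\le^p_mA$ have degree $b$. Apply Lemma \ref{gap} with $X=A$ and $W=B$ to the sets
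\[
\{i:i\equiv0,1\bmod8\}\qquad\text{and}\qquad\{i:i\equiv4,5\bmod8\}.
\]
For one of them, call it $S$, the set $B'=B\oplus A[S]$ has degree $b'<1$.

Let $N_0<N_1<\cdots$ be the maximal intervals of $\NN-S$. They are finite, and members of different intervals differ by at least $3$. For an easy set $E$, write $\ol E=\NN-E$ and put
\[
A_E=A\Big[\bigcup_{n\in E}N_n\Big],\qquad t_E=\deg_r(B'\oplus A_E).
\]

{\it Claim. $(t_E,t_{\ol E})$ is a central pair in $[b',1]$.}

\smallskip
Each $x\in[b',1]$ contains a set $X=f^{-1}(A)$. Distinguishing cases by the rank of $f(v)$, we see that
\[
X\equiv^p_mf^{-1}(A[S])\oplus f^{-1}(A_E)\oplus f^{-1}(A_{\ol E}).
\]
So $x$ is the supremum of $\deg_r(B'\oplus f^{-1}(A_E))\in[b',t_E]$ and $\deg_r(B'\oplus f^{-1}(A_{\ol E}))\in[b',t_{\ol E}]$.

Next let $p,p'\in[b',t_E]$ and $q,q'\in[b',t_{\ol E}]$, and suppose that $p\vee q\le p'\vee q'$. Since $b'\le p'$, we have both
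\[
p\le p'\vee\deg_r(A_E)\qquad\text{and}\qquad p\le p'\vee\deg_r(A_{\ol E}).
\]
Lemma \ref{gap} gives $p\le p'$. In the same way $q\le q'$. This proves the claim.

\medskip
Now suppose we are given sets $X,Y$ of degrees $x,y\in[b',1]$. We find a suitable $E$ by delayed diagonalization. Let $(\Phi_e)$ be an effective list of the $r$-reductions. We define a function $\rho$ with $\rho(0)=0$, and set
\[
E=\{n:\rho(n)\text{ is odd}\},\qquad W_0=Y\oplus A_E,\qquad W_1=Y\oplus A_{\ol E}.
\]
\begin{quote}
If $\rho(n)=2e+i$ with $i\le1$, run $n$ steps of a search for a string $v$ such that $\Phi_e^{W_i}(v)\ne X(v)$. If one is found, let $\rho(n+1)=\rho(n)+1$. Otherwise let $\rho(n+1)=\rho(n)$.
\end{quote}
In $n$ steps only strings of rank at most $n$ are examined. So only the values $\rho(0),\dots,\rho(n)$ are needed, and $\rho$ is well defined. These values can be computed in time polynomial in $n$. Thus $E$ is easy, whatever $X$ and $Y$ are. Equality of computable sets is $\Pi^0_1$, so $\ES'$ can find indices for $t_E$ and $t_{\ol E}$.

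Suppose that $\rho$ is eventually constant, with value $2e+i$. Then $X=\Phi_e^{W_i}$. Moreover $A_E$ is finite if $i=0$, and $A_{\ol E}$ is finite if $i=1$. In either case $x\le y$. Hence, if $x\not\le y$, then $\rho$ takes every value, so that $x\not\le y\vee t_E$ and $x\not\le y\vee t_{\ol E}$. By Fact \ref{center}(ii), this means $x\wedge t_{\ol E}\not\le y$ and $x\wedge t_E\not\le y$. \eop

\subsection{Proof of the Main Theorem}

By Lemmas \ref{compact} and \ref{dense}, each $b<1$ in $\DD_r(A)$ is below some $b'<1$ such that $[b',1]$ is adequate, with oracle $\ES'$. So Theorem \ref{abstract} applies to each nontrivial end segment of $\DD_r(A)$. This proves the equivalence in Theorem \ref{main} in case (i), and hence in case (ii).

In these two cases $L$ has an arithmetical presentation, so $\Th(L)$ is also many-one reducible to true arithmetic. Both reductions can be made one-one by padding sentences. By Myhill's theorem, the two theories are computably isomorphic.

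For case (iii), let $a$ be the top of the interval. Choose $A\in a$ which is many-one complete for $\{X:X\le^p_TA\}$. Let $B$ be any set whose degree lies in the interval and differs from $a$. Put
\[
O=B\oplus\{0^{2^{|v|}}1v:v\in A\}.
\]
Then $B\le^p_TO\le^p_TA$. A polynomial time reduction to $O$ can use the second component only to learn about strings of logarithmic length. So $A\le^p_TO$ would imply $A\le^p_TB$, by Lemma \ref{short}. Hence $o=\deg_T(O)<a$.

The set $A$ is computable relative to $O$. The proofs of Lemmas \ref{short}--\ref{dense} remain valid when every machine, including each reduction, is given the oracle $O$. The relativized version of $\DD_T(A)$ is isomorphic to $[o,a]$, via $X\mapsto X\oplus O$. Therefore some $[b',a]$ with $o\le b'<a$ is adequate, with oracle $O'$. Again Theorem \ref{abstract} applies. \eop

\subsection{Logarithmic space}

The same translation works for degree structures inside $\PT$.

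\begin{theorem}
Each nontrivial interval of the logarithmic space many-one degrees of computable sets has a theory computably isomorphic to true arithmetic. In particular, if $\mathcal C$ is $\mathrm{NL}$ or $\PT$, then the logarithmic space many-one degrees of sets in $\mathcal C$ have an undecidable theory iff $\mathcal C\ne\mathrm{LOGSPACE}$.
\end{theorem}

\pf We follow the case $r=m$, using logarithmic space reductions throughout. Three points need attention.

In Lemma \ref{short}, the path of calls is a composition of functions whose inputs have lengths at most $\ell^{2^{-i}}$. Recompute the intermediate outputs bit by bit, as usual. The space needed is $\sum_iO(1+2^{-i}\log\ell)$, summed over $O(\log\log\ell)$ values of $i$. This is $O(\log\ell)$.

In Lemma \ref{compact}, allow only $\log s$ steps for producing the approximation $q(n,s)$. Abandon the simulation also when it needs more than $\log s$ work cells. Then $g$ is computable in logarithmic space. For fixed $n$, the simulation still finishes when $s$ is a sufficiently large polynomial in $|v|$.

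In the definition of rank, let $\ell_{i+1}=2^{T(\ell_i)}$. Then ranks, and the answers to the short queries in Lemma \ref{gap}, are computable in logarithmic space. Any polynomial in the rank of $v$ is $O(\log|v|)$, so the notion of an easy set can be kept. The proof of Lemma \ref{dense} is unchanged.

The last assertion follows because $\mathrm{NL}$ and $\PT$ have complete sets and are closed downward under these reductions. \eop

\noindent{\it Note.} Two questions remain open. For the Turing and truth-table degrees of $\NP$ sets we have treated all end segments, but not all intervals. The obstacle is that Lemma \ref{compact} needs a many-one complete set for the class in question. Nies \cite[Section 6.2]{Habil} also asks whether $\NP\ne\mathrm{coNP}$ implies that the lattice of $\NP$ sets under inclusion has an undecidable theory. We know no substitute for Lemma \ref{compact} in that lattice.

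\end{document}
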